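\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\sat}{sat^*}
\DeclareMathOperator{\df}{def}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}

\title{The optimal range of the antichain saturation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(n,k)$ be the least size of a maximal family of subsets of $\{1,\dots,n\}$ with no antichain of size $k$, and let $\ell$ be minimal with $\binom{\ell}{\floor{\ell/2}}\ge k-1$. Bastide, Groenland, Jacob and Johnston proved an explicit lower bound for $n\ge\ell$, showed that it is attained for $n\ge2\ell+1$, and asked whether it is always attained. We show that it is not, and that the optimal threshold is $2\ell-4$ for even $\ell$ and $2\ell-10$ for large odd $\ell$.

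Below the threshold there is a dichotomy. The bound is attained for every $n\ge\ell$ when $k$ lies in an explicit set, which has density $1/3$ for even $\ell$ and $5/6$ for odd $\ell$. For almost all other $k$ it is not attained for any $n$ between $\ell$ and $(2-o(1))\ell$. In all cases it is within $O(k/\sqrt{\log k})$ of the truth, and this error term is sharp.
\end{abstract}

\section{Introduction}
By Dilworth's theorem, a family in the Boolean lattice has no antichain of size $k$ exactly when it is a union of $k-1$ chains. A family $\F\subseteq2^{[n]}$ that is maximal with this property is called \emph{$k$-antichain saturated}, and $\sat(n,k)$ denotes the minimum size of such a family.

Saturation problems in the Boolean lattice go back to Gerbner et al.\ \cite{GKLPPP}. Ferrara et al.\ \cite{FKK} found $\sat(n,k)$ for $k\le4$ and conjectured that $\sat(n,k)\sim(k-1)n$ for fixed $k\ge3$. A general lower bound was given by Martin, Smith and Walker \cite{MSW}, and the cases $k=5,6$ were solved by {\DJ}ankovi\'c and Ivan \cite{DI}. The conjecture was then proved in an exact form by Bastide, Groenland, Jacob and Johnston \cite{BGJJ}.

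To state their result, put $m=k-1$ and $w_j=\binom j{\floor{j/2}}$. Let $\ell\ge0$ be minimal with $w_\ell\ge m$, and let $r=\floor{\ell/2}$. For $n<\ell$ the only saturated family is $2^{[n]}$, so we always assume that $n\ge\ell$. Write $\C(x,t)$ for the first $x$ sets of size $t$ in colex order, $\nu(\B)$ for the size of a largest matching between a uniform family $\B$ and its shadow $\partial\B$, and $\nu_t(x)=\nu(\C(x,t))$. Set $c_t=m$ for $t\ge r$ and $c_{t-1}=\nu_t(c_t)$ for $1\le t\le r$, and define
\[
L(n,k)=m(n+1)-2\sum_{t<r}(m-c_t).
\]

\begin{theorem}[\cite{BGJJ}]\label{thm:old}
For $k\ge4$ and $n\ge\ell$ we have $\sat(n,k)\ge L(n,k)$, with equality if $n\ge2\ell+1$.
\end{theorem}

Equality was also known for all $n\ge\ell$ when $m=w_\ell$ \cite{BGJJ,FKK}. Problem~1 of \cite{BGJJ} asks whether it holds throughout the range $\ell\le n\le2\ell$. Our first result gives a negative answer and identifies the best possible range.

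\begin{theorem}\label{thm:threshold}
Let $k\ge4$ and $n\ge\ell$.
\begin{enumerate}
\item[(a)] We have $\sat(n,k)=L(n,k)$ if $n\ge2\ell-4$. If $\ell$ is odd and sufficiently large, then $n\ge2\ell-10$ suffices.
\item[(b)] For every even $\ell\ge6$ there is a corresponding $k$ with $\sat(n,k)>L(n,k)$ for all $\ell\le n\le2\ell-5$. For every odd $\ell\ge11$ there is one with $\sat(n,k)>L(n,k)$ for all $\ell\le n\le2\ell-11$.
\end{enumerate}
\end{theorem}

The obstruction is already visible for $k=17$ and $n=7$. In a saturated family of size $L(7,17)$, the third layer must be a copy of $\C(16,3)$, in which four points have degree $9$. The same holds for the complements of the fourth layer. Hence some point lies in nine of the $3$-sets and is missed by nine of the $4$-sets, so these two layers cannot be covered by $16$ chains.

For an individual $k$, the behaviour is governed by an arithmetic condition. Let $\sigma_r=\sum_{i=1}^r\binom{2i-1}i$. We call a positive integer $m$ \emph{good} if one of the following holds, and \emph{bad} otherwise:
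\begin{itemize}
\item $m=w_\ell$;
\item $\ell=2r$ and $m\le\sigma_r$;
\item $\ell=2r+1$, and $m'=m-w_{2r}$ is either at least $w_{2r-1}$ or good.
\end{itemize}

\begin{theorem}\label{thm:dichotomy}
Let $k\ge4$.
\begin{enumerate}
\item[(a)] If $k-1$ is good, then $\sat(n,k)=L(n,k)$ for all $n\ge\ell$. The proportion of good integers in $(w_{\ell-1},w_\ell]$ tends to $1/3$ along even $\ell$ and to $5/6$ along odd $\ell$.
\item[(b)] For all but a proportion $o(1)$ of the bad integers $k-1$ in $(w_{\ell-1},w_\ell]$, we have $\sat(n,k)>L(n,k)$ whenever $\ell\le n\le2\ell-(\log\ell)^7$.
\end{enumerate}
\end{theorem}

We do not determine $\sat(n,k)$ exactly in the remaining cases, but we do find the order of the largest error. Start the recursion one layer lower: let $c'_t=m$ for $t\ge r-1$ and $c'_{t-1}=\nu_t(c'_t)$ for $1\le t\le r-1$. Define $L'(n,k)$ as above with $c'_t$ in place of $c_t$.

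\begin{theorem}\label{thm:error}
For all $k\ge4$ and $n\ge\ell$,
\[
L(n,k)\le\sat(n,k)\le L'(n,k)\le L(n,k)+O\big(k/\sqrt{\log k}\big).
\]
If $k-1=\binom{2r-1}r+\binom{2r-2}{r-1}$ and $r\to\infty$, then $\sat(2r,k)-L(2r,k)=\Omega(k/\sqrt{\log k})$.
\end{theorem}

The upper and lower halves of our constructions come from those of \cite{BGJJ}. There the two halves use disjoint sets of coordinates, and our task is to decide when they can be joined while sharing coordinates. Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:dom} proves our main tool for joining the halves. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. We end with open problems in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}
We write $\F_t$ for the sets of size $t$ in $\F$, and $P*\B=\{P\cup X:X\in\B\}$, omitting braces when $P$ is a singleton. Logarithms are to base $2$. A chain is \emph{skipless} if the sizes of its members form an interval. We use two results from \cite[Sections 3 and 4]{BGJJ}. The first extends theorems of Lehman and Ron \cite{LR} and of Duffus, Howard and Leader \cite{DHL}.

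\begin{theorem}[\cite{BGJJ}]\label{thm:tools}
\begin{enumerate}
\item[(i)] A union of $m$ disjoint chains in $2^{[n]}$ can be covered by $m$ disjoint skipless chains.
\item[(ii)] If $\F\subsetneq2^{[n]}$ is $k$-antichain saturated, then $|\F_t|,|\F_{n-t}|\ge c_t$ for $t\le n/2$. Moreover, for each $t\in[n]$ there is an inclusion matching of size $\nu(\F_t)$ between $\F_t$ and $\F_{t-1}$.
\end{enumerate}
\end{theorem}

\subsection{Shadows and deficiency}
The \emph{deficiency} of a family $\B$ of $t$-sets is $\df(\B)=|\B|-|\partial\B|$. By Hall's theorem, $|\B|-\nu(\B)$ is the largest deficiency of a subfamily of $\B$. The Kruskal--Katona theorem says that $\df(\B)\le\df\C(|\B|,t)$. Hence
\begin{equation}\label{eq:nu}
\nu_t(x)=x-\max_{y\le x}\df\C(y,t)\qquad\text{and}\qquad\nu(\B)\ge\nu_t(|\B|),
\end{equation}
the second statement being a lemma of \cite{BGJJ}. Both $\nu_t(x)$ and $x-\nu_t(x)$ are non-decreasing in $x$. Applying \eqref{eq:nu} to two initial segments on disjoint ground sets shows that $\nu_t$ is subadditive.

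If $a\ge2u-1$ and $\B\subseteq\binom{[a]}u$, then the local LYM inequality gives
\begin{equation}\label{eq:lym}
\df(\B)\le\frac{a-2u+1}{a-u+1}|\B|\le\df\binom{[a]}u,\qquad\nu(\B)\ge\frac{u|\B|}{a-u+1}.
\end{equation}
The first inequality is strict unless $\B$ is empty or the whole layer. For $t>r$ we have $\C(m,t)\subseteq\binom{[2t-1]}t$ and so $\nu_t(m)=m$. Thus the recursion for $c_t$ may be started on any layer $s\ge r$.

\begin{theorem}[F\"uredi--Griggs \cite{FG}, M\"ors \cite{Mors}]\label{thm:unique}
Let $x=\sum_{i=1}^j\binom{a_i}{t-i+1}$, where $j<t$ and $a_1>\dots>a_j\ge t-j+1$. Then every family of $x$ sets of size $t$ with minimum shadow is isomorphic to $\C(x,t)$.
\end{theorem}

\subsection{Staircases}
The following antichains encode the $s$-expansions of \cite{BGJJ}. Let $\D(0,s)=\emptyset$. For $m,s\ge1$, take the largest $a_1$ such that $\binom{a_1}{s_1}\le m$, where $s_1=\min(s,\ceil{a_1/2})$. Define the \emph{staircase}
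\[
\D(m,s)=\binom{[a_1]}{s_1}\ \cup\ (a_1+1)*\D\Big(m-\tbinom{a_1}{s_1},\,s_1-1\Big).
\]
By maximality $m<\binom{a_1+1}{s_1}$, so the remainder is less than $\binom{a_1}{s_1-1}$. It follows by induction that $\D(m,s)$ is an antichain of size $m$ in $2^{[a_1+1]}$. It consists of \emph{blocks}
\[
P_i*\binom{[a_i]}{s_i},\qquad P_i=\{a_1+1,\dots,a_{i-1}+1\},
\]
where $a_i$ and $s_i$ are strictly decreasing. We refer to block $i$ by the pair $(a_i,s_i)$. It lies on layer $s_i+i-1$, which is non-increasing in $i$.

Put $e_i=a_i-2s_i\ge-1$ and $m_i=\sum_{j\ge i}\binom{a_j}{s_j}$, so that $m_i<\binom{a_i+1}{s_i}$. If block $i$ is on a lower layer than block $i-1$, or if $i=1$ and $s_1<s$, then $s_i=\ceil{a_i/2}$ and $e_i\le0$. It follows that $e_{i+1}\le e_i+1$ for all $i$.

The \emph{profile} of an antichain $\D$ is
\[
p_t(\D)=\#\{t\text{-sets contained in a member of }\D\}+\#\{X\in\D:|X|<t\}.
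\]
Let $\D=\D(m,s)$ and $1\le t\le s$, and suppose that $q$ blocks lie on layers $\ge t$. For $i\le q$, the $i$th \emph{piece} on layer $t$ is $P_i*\binom{[a_i]}{t-i+1}$. We put $d_i=\binom{a_i}{t-i+1}-\binom{a_i}{t-i}\ge0$.

\begin{lemma}\label{lem:profile}
We have $p_{t-1}(\D)=\nu_t(p_t(\D))$. The largest deficiency of an initial segment of $\C(p_t(\D),t)$ is $d_1+\dots+d_q$, and it is attained only by unions of whole pieces.
\end{lemma}
\begin{proof}
Classifying sets by the first $a_i+1$ that they miss, we see that the $t$-sets below $\D$ are the members of the pieces. The pieces are consecutive intervals of colex, starting with the first set.

There are $R=m_{q+1}$ members of $\D$ on lower layers. If $R>0$, put $u=t-q$. Then $s_{q+1}<u$ and $e_{q+1}\le0$, so $R<\binom{2s_{q+1}+1}{s_{q+1}}\le\binom{2u-1}u$. Thus $\C(p_t(\D),t)$ ends with a proper part of $P_{q+1}*\binom{[2u-1]}u$. We treat this family as a further piece, with $d_{q+1}=0$.

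A segment made of $j$ whole pieces and a non-empty proper part $P_{j+1}*\B$ of the next one has deficiency $d_1+\dots+d_j+\df(\B)$. By \eqref{eq:lym} we have $\df(\B)<d_{j+1}$, which proves the second assertion. Finally, $p_{t-1}(\D)$ is $R$ plus the size of the shadow of the first $q$ pieces. So $p_t(\D)-p_{t-1}(\D)=d_1+\dots+d_q$, and the first assertion follows from \eqref{eq:nu}.
\end{proof}

Since $p_s(\D(m,s))=m$, the profile of $\D(m,s)$ is $(c_t)$ if $s\ge r$, and it is $(c'_t)$ if $s=r-1$. For $s\ge2$, the blocks of $\D(\sigma_s,s)$ are $(2s-1,s),\dots,(3,2),(1,1)$, and in $\D(\sigma_s+1,s)$ the last of these becomes $(2,1)$. Hence
\begin{equation}\label{eq:sigma}
\nu_s(x)=x\quad\Longleftrightarrow\quad x\le\sigma_s.
\end{equation}

\subsection{Digits}
Suppose that $w_{\ell-1}<m<w_\ell$, and write $\D(m)=\D(m,r)$. Its first block is $(\ell-1,r)$. The \emph{depth} of block $i$ is $h_i=\ell-a_i$. The \emph{digit} $\omega_h$ is $1$ if some block has depth $h$, and $0$ otherwise.

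The \emph{$h$-trace} of $X\subseteq[\ell]$ is the word $y\in\{0,1\}^h$ with $y_j=1$ exactly when $\ell+1-j\in X$. The $h$-traces in a block of depth $j\le h$ begin with $\omega_1\dots\omega_{j-1}0$. All sets in deeper blocks have $h$-trace $\omega_1\dots\omega_h$.

\begin{lemma}\label{lem:bad}
If $m$ is bad, then $\D(m)$ has a block with $a_i$ odd. The first such block satisfies $e_1=\dots=e_{i-1}=0$, $e_i=-1$ and $m_i>\sigma_{s_i}$. In particular, $a_{i+1}\ge a_i-2$, and $a_i\le a_{i-1}-3$ if $i>1$.
\end{lemma}
\begin{proof}
If $\ell$ is even, take $i=1$. If $\ell=2r+1$, the first block is $(2r,r)$ and $m'=m-w_{2r}$ is bad and less than $w_{2r-1}$. Then $\D(m',r-1)=\D(m')$, and we use induction. The last two inequalities follow from $m_{i+1}>\sigma_{s_i-1}\ge w_{2s_i-3}$ and $s_i<s_{i-1}$.
\end{proof}

\section{Lifting a staircase to the uniform measure}\label{sec:dom}
For non-negative measures $\mu,\mu'$ on a Boolean lattice with equal total mass, write $\mu\preceq\mu'$ if $\mu(\U)\le\mu'(\U)$ for every up-set $\U$. By the max-flow min-cut theorem, this means that $\mu$ can be transported to $\mu'$ by moving mass from sets to supersets. Let $\lambda_{a,s}$ be the uniform probability measure on $\binom{[a]}s$, and let $1_\D$ be the counting measure on $\D$.

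\begin{lemma}\label{lem:dom}
Let $\D$ be a staircase of size $m$ with first block $(a,s)$. Then there is $\rho:\binom{[a+1]}s\to[0,1]$ such that $1_\D\preceq\rho\preceq m\lambda_{a+1,s+1}$.
\end{lemma}
\begin{proof}
We use induction on the number of blocks. For one block take $\rho=1_\D$. Indeed, from a uniform $(s+1)$-subset of $[a+1]$, delete $a+1$ if it is present and a random element otherwise; the result has law $\lambda_{a,s}$.

Now let $\D=\binom{[a]}s\cup(a+1)*\D_1$, where $\D_1$ has first block $(b-1,t-1)$. Put $C=\binom as$, $B=\binom b{t-1}$ and $M=|\D_1|$. Then
\[
2\le t\le s,\qquad2t-2\le b\le a,\qquad a\ge2s-1,\qquad M<\min(B,C).
\]
By induction, $1_{\D_1}\preceq\rho_1\preceq M\lambda_{b,t}$ for some $\rho_1:\binom{[b]}{t-1}\to[0,1]$.

Call $|S\cap[b]|$ the \emph{type} of a set $S\subseteq[a]$. Let $g=a-b$, let $N_i=\binom bi\binom g{s-i}$ be the number of $s$-sets of type $i$, and put $N_{\le i}=\sum_{j\le i}N_j$. Obtain $Q$ from $\lambda_{a,s}$ by taking all the mass on types below $t$ and spreading it uniformly over type $t$. If there is any such mass, then $g>s-t$, and in particular $N_t>0$. By symmetry, $\lambda_{b,t}\preceq Q$.

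\medskip\noindent\emph{Step 1: there is $\tau:\binom{[a]}{s-1}\to[0,1]$ with $\rho_1\preceq\tau\preceq MQ$.}
If $t=s$, take $\tau=\rho_1$. Suppose that $t<s$. Then $MQ\le1$ pointwise. This is clear on types that received no extra mass, and if type $t$ did, then $N_t\ge2\binom bt\ge B>M$.

A transport from $\rho_1$ to $MQ$ is therefore a fractional matching between layers $t-1$ and $s$, and so is a convex combination of matchings. By Theorem~\ref{thm:tools}(i), the endpoints of each matching are joined by disjoint skipless chains. Averaging the indicator functions of the $(s-1)$-sets on these chains gives $\tau$.

\medskip\noindent\emph{Step 2: with $\theta=M/m$ and $\kappa=\frac{a-s}{a+1}$, we have}
\begin{equation}\label{eq:cushion}
\kappa\lambda_{a,s}+\theta(Q-\lambda_{a,s})\preceq\kappa\lambda_{a,s+1}.
\end{equation}
By symmetry it suffices to transport between types, where type $i$ on layer $s$ may send mass to type $i$ or $i+1$ on layer $s+1$. Adding a random element transports $\kappa\lambda_{a,s}$ to $\kappa\lambda_{a,s+1}$, and sends mass $(b-i)N_i/((a+1)C)$ from type $i$ to type $i+1$. For each $i<t$, decrease this amount by $\theta N_{\le i}/C$, and increase the amount sent from type $i+1$ to type $i+1$ equally. The target is unchanged, and the source becomes the left side of \eqref{eq:cushion}. So we need only check that
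\begin{equation}\label{eq:star}
(a+1)\theta N_{\le i}\le(b-i)N_i\qquad(i<t).
\end{equation}
The sequence $(N_i)$ is log-concave, so $N_{\le i}/N_i$ is non-decreasing on its support. We may therefore assume that $i=t-1$ and $N_{t-1}>0$. Put $u=s-t+1$ and $z=b-t+1$. Then $g\ge u\ge1$, $z\ge t-1$ and $N_{t-1}=B\binom gu$.

Suppose first that $g=u$. Then $N_{\le t-1}=B$ and $z=a-s$, and \eqref{eq:star} reduces to $M\le\binom a{s+1}$. Here $M\le B-1\le\binom{a-1}{s-1}-1$. The ratio of $\binom a{s+1}$ to $\binom{a-1}{s-1}$ is $\frac{a(a-s)}{s(s+1)}$, which is at least $1$ unless $(a,s)$ is $(3,2)$ or $(5,3)$. In these two cases $\binom{a-1}{s-1}-1=\binom a{s+1}$.

Suppose next that $g>u$. Then $\binom gu\ge g\ge2$ and $a+1\le g+2z+1$, so it is enough to prove that $\theta N_{\le t-1}/B\le zg/(g+2z+1)$. We have $N_{\le t-1}\le(2^g-1)B$, $N_t\ge\binom bt\ge Bz/(z+1)$ and $m\ge N_{\le t-1}+N_t+M$. With $\eta=M/B$, it therefore suffices that
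\[
\frac{\eta(2^g-1)}{2^g-1+\frac z{z+1}+\eta}\le\frac{zg}{g+2z+1}.
\]
The left side increases with $\eta$, and the right side increases with $z$ and $g$. If $z=1$ then $B=2$ and $\eta\le\frac12$. If $z=2$ then $B\le6$ and $\eta\le\frac56$. In all cases $\eta\le1$. The table compares an upper bound for the left side with a lower bound for the right side.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&g=2&g=3&g\ge4\\\hline
z=1&\frac38\le\frac25&\frac12\le\frac12&\frac12\le\frac47\\
z=2&\frac59\le\frac47&\frac{35}{51}\le\frac34&\frac56\le\frac89\\
z\ge3&\frac{12}{19}\le\frac23&\frac45\le\frac9{10}&1\le\frac{12}{11}
\end{array}
\]

\noindent\emph{Step 3: the construction of $\rho$.}
Let $\rho=1$ on $\binom{[a]}s$, and let $\rho(Y\cup\{a+1\})=\tau(Y)$. Then $1_\D\preceq\rho$. By Hall's condition, it remains to show that $\rho(\partial\G)\ge m\lambda_{a+1,s+1}(\G)$ for every $\G\subseteq\binom{[a+1]}{s+1}$.

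Let $S_i$ be the usual compression that replaces $i$ by $a+1$ where possible. It preserves $|\G|$ and satisfies $\partial S_i\G\subseteq S_i\partial\G$. It cannot increase the $\rho$-mass of a family, since it only moves sets of mass $1$. So we may assume that $\G$ is fixed by every $S_i$. Writing $\G=\G'\cup(a+1)*\G''$ with $\G',\G''\subseteq2^{[a]}$, this means that $\partial\G'\subseteq\G''$.

The down-set $\W$ generated by $\G'\cup\G''$ therefore has $\G'$, $\G''$ and $\partial\G''$ as its layers $s+1$, $s$ and $s-1$. By Steps 1 and 2,
\begin{align*}
\rho(\partial\G)=|\G''|+\tau(\W)&\ge C\lambda_{a,s}(\W)+MQ(\W)\\
&\ge m\big((1-\kappa)\lambda_{a,s}(\W)+\kappa\lambda_{a,s+1}(\W)\big)=m\lambda_{a+1,s+1}(\G).\qedhere
\end{align*}
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{The structure of families attaining the formula}
Let $w_{\ell-1}<m<w_\ell$. Call a block of $\D(m)$ \emph{loose} if it and all later blocks on its layer have $e_j=-1$. For $1\le t\le r$, let $\K_t$ be the shortest initial segment of colex on layer $t$ with deficiency $c_t-c_{t-1}$, and put $\K_{r+1}=\emptyset$. We apply the next lemma to layers on which all pieces are non-empty. On such a layer, Lemma~\ref{lem:profile} shows that $\K_t$ is the union of the pieces, omitting the loose blocks that lie on layer $t$. For $t_0\le r$, define
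\[
\D^*=\bigcup_{t=t_0}^r(\K_t\setminus\partial\K_{t+1}).
\]
Thus $\D^*$ consists of the blocks on layers $\ge t_0$, with two changes. A loose block above layer $t_0$ is replaced by $P_i*\binom{[a_i]}{s_i-1}$, and a loose block on layer $t_0$ is deleted.

\begin{lemma}\label{lem:rigid}
Suppose that $q<t_0$ blocks of $\D(m)$ lie on layers $\ge t_0$, and that more than $m/2$ members of $\D^*$ contain $1$. Then $\sat(n,k)>L(n,k)$ whenever
\[
\ell\le n<2\ell-2(r-t_0+1)(\ell-a_q).
\]
\end{lemma}
\begin{proof}
Suppose that $\F$ is saturated and $|\F|=L(n,k)$. By Theorem~\ref{thm:tools}(ii), $|\F_t|=|\F_{n-t}|=c_t$ for all $t\le r$.

Fix $t\in[t_0,r]$. We have $c_{t-1}\le\nu(\F_t)\le|\F_{t-1}|=c_{t-1}$, so the largest deficiency of a subfamily of $\F_t$ is $c_t-c_{t-1}$. By \eqref{eq:nu} and Lemma~\ref{lem:profile}, a subfamily attaining it has minimum shadow, and its size is that of a union of at most $q<t$ initial pieces. By Theorem~\ref{thm:unique} it is isomorphic to that union. Hence $\F_t$ contains a copy $\T_t$ of $\K_t$. As $\T_t$ has maximum deficiency, every maximum matching from $\F_t$ to its shadow covers $\partial\T_t$. Theorem~\ref{thm:tools}(ii) now gives $\partial\T_t\subseteq\F_{t-1}$.

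Put $\T_{r+1}=\emptyset$. We claim that $\B=\partial\T_{t+1}$ is contained in $\T_t$. Deficiency is supermodular and $\B\cup\T_t\subseteq\F_t$, so
\[
\df(\B\cap\T_t)\ge\df(\B)+\df(\T_t)-\df(\B\cup\T_t)\ge\df(\B).
\]
However, $\B$ is a copy of a union of initial pieces which all have $d_i>0$. By \eqref{eq:lym} and Kruskal--Katona, each of its proper subfamilies has smaller deficiency. This proves the claim.

It follows that $\mathcal E=\bigcup_{t=t_0}^r(\T_t\setminus\partial\T_{t+1})$ is an antichain in $\F$, and that one set $V$ of $\ell$ points supports all the $\T_t$. The family $\K_t$ is invariant under permutations of $[a_q]$. So for each $t$, all but at most $\ell-a_q$ points of $V$ have the same degrees in $\T_t$ and $\partial\T_t$ as $1$ has in $\K_t$ and $\partial\K_t$. Consequently at least $\ell-(r-t_0+1)(\ell-a_q)>n/2$ points each lie in more than $m/2$ members of $\mathcal E$.

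The same argument applies to the complements of the members of $\F$. It gives an antichain $\mathcal E'\subseteq\F$ of sets of size at least $n-r$, and more than $n/2$ points each missed by more than $m/2$ members of $\mathcal E'$. Choose a point $x$ with both properties and partition $\F$ into $m$ chains. Some chain contains $X\in\mathcal E$ and $Y\in\mathcal E'$ with $x\in X\setminus Y$. This is impossible, because $|X|\le r\le n-r\le|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
For $\ell=2r$ and $\ell=2r+1$ respectively, take
\[
m=\binom{2r-1}r+\binom{2r-2}{r-1},\qquad m=\binom{2r}r+\binom{2r-3}{r-1}+\binom{2r-4}{r-2}.
\]
The displayed terms are the blocks of $\D(m)$. They all lie on layer $r$ and none is loose, so $\D^*=\D(m)$ for $t_0=r$. The point $1$ lies in more than half of one block and in exactly half of each of the others. Lemma~\ref{lem:rigid} applies, with $\ell-a_q=2$ and $\ell-a_q=5$ respectively.
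\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Choose $m$ uniformly from $[w_{\ell-1},w_\ell)$; the end values are negligible. Put $h_0=\ceil{2\log\ell}$ and $H=\ceil{(\log\ell)^3}$, and reveal the first $H$ digits in order.

We claim that, given $\omega_1,\dots,\omega_h$, the deeper blocks are those of $\D(x,u)$, with $x$ uniform in $[0,\binom au)$. Here $a=\ell-h$, and $u$ is determined by the digits and satisfies $e=a-2u\ge-1$. For $h=1$ this holds with $u=r-1$. For the inductive step, if $e=-1$ we first replace $u$ by $u-1$. This changes neither $\binom au$ nor $\D(x,u)$, and we call it a \emph{reset}. Now if $x<\binom{a-1}u$, the next digit is $0$ and $e$ decreases by one. Otherwise the next digit is $1$, we obtain the block $(a-1,u)$, $u$ decreases by one and $e$ increases by one. Pascal's identity completes the step.

Each possible string of $H$ digits thus arises from $(1+O(H^2/\ell))w_{\ell-H}$ values of $m$. So $\omega_2,\dots,\omega_H$ are within total variation distance $o(1)$ of independent fair bits. For such bits, $e$ performs a simple random walk between resets. Two blocks lie on the same layer exactly when no reset separates them. Since $e=O(h_0)$ at depth $h_0$ and $h_0^2=o(H)$, with probability $1-o(1)$ we see a reset, then a digit $1$, and then another reset between depths $h_0$ and $H$. Hence both of the following hold with probability $1-o(1)$.
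\begin{enumerate}
\item[(A)] Some layer $t_0$ contains a block, and all its blocks have depth in $(h_0,H]$.
\item[(B)] If $g$ is the depth of the first block with $a_i$ odd, then $\omega_{g'}=0$ for some $g'$ with $g+2\le g'\le\frac12\log\ell$.
\end{enumerate}

Let $m$ be bad and satisfy (A) and (B). Put $f_i=1$ if block $i$ is loose, and $f_i=e_i$ otherwise. A block of depth at most $h_0$ contributes $\binom{a_i}{s_i}$ sets to $\D^*$, and a proportion $\frac12-\frac{f_i}{2a_i}$ of them contain $1$. For these blocks
\[
\frac1{a_i}\binom{a_i}{s_i}=\big(1+O(h_0^2/\ell)\big)2^{-h_i}\frac{w_\ell}\ell.
\]
The deeper blocks contain $O(w_\ell/\ell^2)$ sets in total. Therefore
\begin{equation}\label{eq:bias}
\deg_{\D^*}(1)-\frac m2\ge\frac{w_\ell}{2\ell}\Big(-\sum_{h_i\le h_0}2^{-h_i}f_i-O(h_0^2/\ell)\Big).
\end{equation}

By Lemma~\ref{lem:bad}, the blocks of depth less than $g$ have $f_i=0$. The block of depth $g$ has $e_i=-1$ and $m_i>\sigma_{s_i}$. By \eqref{eq:sigma} and Lemma~\ref{lem:profile} it is not loose, so $f_i=-1$. Every later block has $f_i\le h_i-g-1$. For a block that is not loose this follows from $e_{j+1}\le e_j+1$, while a loose block has $a_i$ odd and hence $h_i\ge g+2$.

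Now $\sum_{h\ge g}2^{-h}(h-g-1)=0$, and only the first term is negative. As no block has depth $g'$, the sum in \eqref{eq:bias} is at most $-2^{-g'}\le-\ell^{-1/2}$. So $\deg_{\D^*}(1)>m/2$ for large $\ell$. By (A), the numbers $q$, $\ell-a_q$ and $r-t_0$ are all $O(H)$, and Lemma~\ref{lem:rigid} gives strict inequality for $\ell\le n\le2\ell-O(H^2)$. This proves the result, since the bad integers form a positive proportion by Theorem~\ref{thm:dichotomy}(a), which is proved in Section~\ref{sec:upper}.
\end{proof}

\subsection{The size of the error}
The next argument compares shadows with expansion in the Johnson graph, an idea used by O'Donnell and Wimmer \cite{OW} in their robust Kruskal--Katona theorem.

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:error}]
Here $n=\ell=2r$ and $c_t=\binom{2r-1}t+\binom{2r-2}{t-1}$ for $t\le r$. Put $W=\binom{2r}r$ and $d=c_r-c_{r-1}=\frac1r\binom{2r-2}{r-1}$, so that $m\sim3W/4$ and $rd\sim W/4$. Let $\F$ be saturated and let $\varepsilon=1/20$. We first show that, for large $r$,
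\begin{equation}\label{eq:excess}
\max(|\F_{r-1}|,|\F_{r+1}|)\ge c_{r-1}+\varepsilon d.
\end{equation}

Suppose not. By Theorem~\ref{thm:tools}(ii), there are $\B,\B'\subseteq\F_r$ such that $\B$ and the family of complements of $\B'$ both have deficiency at least $(1-\varepsilon)d$. By \eqref{eq:lym}, a segment $\C(y,r)$ with $y\le m$ has deficiency at most $\max(0,y-\binom{2r-1}r)/r$. Hence $|\B|,|\B'|\ge m-\varepsilon W$, and $|\B\triangle\B'|\le2\varepsilon W$.

For $x\in[2r]$ let $\beta_x=(\deg_\B(x)-|\B|/2)/W$, and define $\beta'_x$ similarly. Count separately the members of $\partial\B$ that avoid $x$ and those that contain $x$. This gives $|\B|\ge|\partial\B|\ge(1+\frac{r-1}{r+1})\deg_\B(x)$, so $\beta_x\le\frac1{2r}$. Likewise $\beta'_x\ge-\frac1{2r}$, and therefore $|\beta_x|\le|\beta_x-\beta'_x|+\frac1{2r}$.

Work in $L^2(\lambda_{2r,r})$, and let $\Pi$ be the projection onto the span of the functions $X\mapsto1_{x\in X}-\frac12$. Their Gram matrix acts as the scalar $(4-2/r)^{-1}$ on vectors of sum zero. So $\|\Pi1_\B\|^2=(4-2/r)\sum_x\beta_x^2$, and the analogous identity holds for $1_\B-1_{\B'}$. Thus
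\begin{equation}\label{eq:proj}
\|\Pi1_\B\|\le\|\Pi(1_\B-1_{\B'})\|+o(1)\le\sqrt{2\varepsilon}+o(1).
\end{equation}

In the Johnson graph two $r$-sets are adjacent if they share $r-1$ points. Let $\deg Z$ count the members of $\B$ containing $Z$. The number of edges leaving $\B$ is
\[
\sum_{Z\in\partial\B}\deg Z\,(r+1-\deg Z)\le r\big(|\B|-(r+1)\df(\B)\big)\le\Big(\frac12+\frac\varepsilon4+o(1)\Big)rW.
\]
The Laplacian of this graph has eigenvalues $j(2r+1-j)$ for $0\le j\le r$, and $\Pi$ projects onto the eigenspace with $j=1$ \cite[Section 9.1]{BCN}. As $1_\B$ has variance at least $\frac3{16}-o(1)$, the number of edges leaving $\B$ is at least $(\frac34-2\|\Pi1_\B\|^2-o(1))rW$. Hence $\|\Pi1_\B\|^2\ge\frac{1-\varepsilon}8-o(1)$. This contradicts \eqref{eq:proj} and proves \eqref{eq:excess}.

By symmetry we may assume that $x_{r-1}\ge\varepsilon d$, where $x_t=|\F_t|-c_t$. For $3\le t<r$, the segment $\C(c_t+x_t,t)$ consists of $\C(c_t,t)$ and $\{2r-1,2r\}*\C(x_t,t-2)$. By Theorem~\ref{thm:tools}(ii), \eqref{eq:nu} and \eqref{eq:lym},
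\[
x_{t-1}\ge\nu_{t-2}(x_t)\ge x_t\binom{2r-2}{t-3}\Big/\binom{2r-2}{t-2}.
\]
Iterating, we find that $x_t=\Omega(d)$ for $r-\sqrt r\le t<r$. Thus $|\F|-L(2r,k)=\Omega(d\sqrt r)=\Omega(m/\sqrt r)$.
\end{proof}

\section{Upper bound constructions}\label{sec:upper}
Two antichains $\D,\D'\subseteq2^{[n]}$ are \emph{matched} if there is a bijection $\phi:\D\to\D'$ with $X\cap\phi(X)=\emptyset$ for all $X\in\D$. By Hall's theorem, this is equivalent to $1_\D\preceq1_{\overline{\D'}}$, where $\overline{\D'}$ is the family of complements of the members of $\D'$.

\begin{lemma}\label{lem:reduce}
If $\D,\D'\subseteq2^{[n]}$ are matched antichains of size $m$ and $n\ge\ell$, then
\[
\sat(n,k)\le m(n+1)-\sum_{t<r}\big(2m-p_t(\D)-p_t(\D')\big).
\]
\end{lemma}
\begin{proof}
The family $\D\cup\overline{\D'}$ is a union of $m$ chains. Extend it to a saturated family $\F$ and partition $\F$ into $m$ chains. Each chain contains exactly one $X\in\D$. A $t$-set on that chain is a subset of $X$ unless $|X|<t$, so $|\F_t|\le p_t(\D)$. Similarly $|\F_{n-t}|\le p_t(\D')$, and each remaining layer has at most $m$ sets.
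\end{proof}

Call an antichain of size $m$ \emph{optimal} if its members have size at most $r$ and $p_t\le c_t$ for all $t$. To prove that $\sat(n,k)=L(n,k)$, it now suffices to find two matched optimal antichains on at most $n$ points. The staircase $\D(m)$ is optimal.

\subsection{The upper bounds of Theorem~\ref{thm:error}}
\begin{lemma}\label{lem:lower-start}
For $m\ge3$, there are matched antichains of size $m$ in $2^{[\ell]}$ whose members have size at most $r$ and whose profiles are at most $(c'_t)$.
\end{lemma}
\begin{proof}
Since $\lambda_{\ell,r}\preceq\lambda_{\ell,\ell-r}$, the layer $\binom{[\ell]}r$ is matched with itself. If $m\ge\binom\ell{r-1}$, keep any $m$ of the matched pairs. For $t<r$ their profiles are at most $\binom\ell t\le c'_t$. Otherwise $\D=\D(m,r-1)$ has first block $(\ell-1,r-1)$ and profile $(c'_t)$. Lemma~\ref{lem:dom} and its complemented form give
\[
1_\D\preceq m\lambda_{\ell,r}\preceq m\lambda_{\ell,\ell-r}\preceq1_{\overline\D},
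\]
so $\D$ is matched with itself.
\end{proof}

Lemmas~\ref{lem:reduce} and~\ref{lem:lower-start} give $\sat(n,k)\le L'(n,k)$. To bound $L'-L$, we may assume that $\ell$ is large. By \eqref{eq:lym}, $c'_{r-1}-c_{r-1}\le4m/\ell$. Let $v$ be minimal with $\binom{2v}v\ge4m/\ell$. Then $v<r$, $r-v=O(\log\ell)$ and $\binom{2v}v=O(m/\ell)$. Subadditivity of $\nu_t$ and downward induction on $t$ give $c'_t-c_t\le\binom{2v}{\min(t,v)}$. Hence
\[
L'(n,k)-L(n,k)\le2(r-v)\binom{2v}v+2\cdot4^v=O(m/\sqrt\ell).
\]
As $\ell=\Theta(\log k)$, this completes the proof of Theorem~\ref{thm:error}.

\subsection{The upper bound of Theorem~\ref{thm:dichotomy}}
\begin{lemma}\label{lem:glue}
Let $V,V'$ be sets of size $2r$ and let $x\notin V\cup V'$. Let $\D_1=\{X_i\}\subseteq2^V$ and $\D_1'=\{X_i'\}\subseteq2^{V'}$ be antichains of equal size whose members have size less than $r$. Suppose that there are distinct $Z_i\in\binom Vr$ with $X_i\cap V'\subseteq Z_i$ and $Z_i\cap X_i'=\emptyset$. Then $\binom Vr\cup x*\D_1$ and $\binom{V'}r\cup x*\D_1'$ are matched antichains.
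\end{lemma}
\begin{proof}
Take a bijection $\psi:V\to V'$ that fixes $V\cap V'$ pointwise. Match $X_i\cup\{x\}$ with $\psi(V\setminus Z_i)$, match $Z_i$ with $X_i'\cup\{x\}$, and match every other $Z\in\binom Vr$ with $\psi(V\setminus Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
We show by induction that every good $m$ has two matched optimal antichains in $2^{[\ell]}$. If $m=w_\ell$, take $\binom{[\ell]}r$ twice, so assume that $m<w_\ell$. If $\ell=2r$ and $m\le\sigma_r$, then $c'_t=c_t$ for all $t$ by \eqref{eq:sigma}, and Lemma~\ref{lem:lower-start} applies.

Let $\ell=2r+1$ and $m'=m-w_{2r}$, so that $\D(m)=\binom{[2r]}r\cup\ell*\D(m',r-1)$. Suppose that $m'\ge w_{2r-1}$. Then $\D(m',r-1)$ has first block $(2r-1,r-1)$. Write $\lambda=\lambda_{2r,r}$, and let $\lambda^+$ be its image under adding the point $\ell$. Complementation in $[\ell]$ exchanges these two measures. By Lemma~\ref{lem:dom} and the inequality $m'\le w_{2r}$,
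\[
1_{\D(m)}\preceq w_{2r}\lambda+m'\lambda^+\preceq m'\lambda+w_{2r}\lambda^+\preceq1_{\overline{\D(m)}}.
\]
So $\D(m)$ is matched with itself.

Otherwise $m'<w_{2r-1}$ is good. By induction it has matched optimal antichains $\D_1,\D_1'\subseteq2^{[2r]}$, whose members have size less than $r$. By Theorem~\ref{thm:tools}(i), there are $m'$ disjoint skipless chains joining $\D_1$ to the complements of $\D_1'$ in $[2r]$. Their $r$-sets serve as the $Z_i$ in Lemma~\ref{lem:glue}, with $V=V'=[2r]$ and $x=\ell$. The resulting antichains are optimal, since for $1\le t\le r$,
\[
p_t\Big(\tbinom{[2r]}r\cup\ell*\D_1\Big)=\binom{2r}t+p_{t-1}(\D_1)\le\binom{2r}t+p_{t-1}(\D(m',r-1))=p_t(\D(m)),
\]
and likewise for $\D_1'$.

It remains to find the proportion $\alpha_\ell$ of good integers in $(w_{\ell-1},w_\ell]$. We have $w_{j-1}/w_j\to\frac12$ and $\sigma_r/w_{2r}\to\frac12+\frac18+\dots=\frac23$, so $\alpha_{2r}\to\frac13$. For $\ell=2r+1$, asymptotically half of the values of $m'$ are at least $w_{2r-1}$. For fixed $i\ge1$, a proportion $2^{-i-1}+o(1)$ of them lie in $(w_{2r-i-1},w_{2r-i}]$. Hence
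\[
\alpha_{2r+1}=\frac12+\sum_{i=1}^{2r-2}2^{-i-1}\alpha_{2r-i}+o(1).
\]
Taking upper and lower limits shows that $\alpha_{2r+1}$ tends to the solution of $\alpha=\frac12+\frac1{18}+\frac\alpha3$, which is $\frac56$.
\end{proof}

\subsection{The upper bound of Theorem~\ref{thm:threshold}}
By Theorem~\ref{thm:dichotomy}(a), we may assume that $m$ is bad. We match $\D(m)$ with an isomorphic copy.

Fix $h\le\ell$, and let $\mu(y)$ count the members of $\D(m)$ with $h$-trace $y$. We identify words with sets. Let $y^*$ be obtained from $y$ by reversing and complementing, and put $\mu^*(y)=\mu(y^*)$. Form a copy of $\D(m)$ by reversing the top $h$ points of $[\ell]$ and replacing the other points by new ones. A set with trace $y$ is disjoint from the copy of a set with trace $y'$ exactly when $y\subseteq(y')^*$. Therefore
\begin{equation}\label{eq:trace}
\mu\preceq\mu^*\quad\Longrightarrow\quad\sat(n,k)=L(n,k)\text{ for all }n\ge2\ell-h.
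\end{equation}
Below, $\omega$ denotes $\omega_1\dots\omega_h$, and $<$ is the lexicographic order.

\medskip\noindent\emph{Even $\ell$ and $n\ge2\ell-4$.}
Take $h=4$. By Lemma~\ref{lem:bad}, $\omega\ge1010$. In particular $a_2\ge2r-3$, and all blocks of depth at most $4$ lie on layer $r$. Let $\pi(y)=\binom{2r-4}{r-|y|}$, so that $\pi^*=\pi$. Then $\mu(y)=\pi(y)$ for $y<\omega$, and $\mu(y)=0$ for $y>\omega$. The sets with trace $\omega$ induce an antichain in $2^{[2r-4]}$ whose members have size at most $r-|\omega|\le r-2$. The LYM inequality gives $\mu(\omega)\le\pi(\omega)$.

Thus $\xi=\pi-\mu$ is non-negative and supported on words that begin with $11$ or $101$. Each such word satisfies $y^*\subseteq y$. Hence $\xi^*\preceq\xi$, so $\mu\preceq\mu^*$ and \eqref{eq:trace} applies.

\medskip
For odd $\ell$, Lemma~\ref{lem:bad} gives the following rule.
\begin{quote}
$(\dagger)$ The first digit $1$ in an even position is immediately preceded by $00$, and is followed by another $1$ within two places.
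\end{quote}
In particular, the digits begin with $100$ or $1010$.

\medskip\noindent\emph{Odd $\ell$ and $n\ge2\ell-4$.}
Write $\D(m)=\binom Vr\cup\ell*\D_1$ with $V=[2r]$, and consider traces on the points $2r,2r-1,2r-2$. The only traces in $\D_1$ are $000$, $001$ and $010$. By Sperner's theorem each occurs at most $w_{2r-3}$ times. If $010$ occurs, then the second block is $(2r-2,r-1)$, so $000$ occurs exactly $w_{2r-3}$ times.

Obtain $V'$ and $\D_1'$ by reversing these three points and replacing the other points of $V$ by new ones. We can then pair $\D_1$ with $\D_1'$ so that the pairs of traces are among
\[
(010,000),\qquad(000,010),\qquad(001,100),\qquad(000,000).
\]
To pairs of these four kinds, assign distinct $r$-subsets $Z_i$ of $V$ with traces $010$, $100$, $001$ and $110$ respectively. There are enough, as each of these traces belongs to $w_{2r-3}$ such subsets. Lemma~\ref{lem:glue} gives two matched copies of $\D(m)$ on $2\ell-4$ points.

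\medskip\noindent\emph{Large odd $\ell$ and $n\ge2\ell-10$.}
Take $h=10$, and suppose that $\mu\preceq\mu^*$ fails for a sequence of bad $m$ with $\ell$ odd and tending to infinity. Pass to a subsequence on which $\omega$ is fixed, a fixed up-set $\U\subseteq\{0,1\}^{10}$ satisfies $\mu(\U)>\mu^*(\U)$, and $\mu/w_{\ell-10}$ converges to a function $f$. Note that $\U$ is neither empty nor the whole cube.

Blocks of depth at most $10$ have $e_i=O(1)$, so $f(y)=1$ for $y<\omega$. Also $f(y)=0$ for $y>\omega$, and $0\le f(\omega)\le1$ by Sperner's theorem. Thus $f$ is decreasing and $f^*$ is increasing. Harris's inequality \cite{Harris} gives
\[
f(\U)\le2^{-10}|\U|\sum_yf(y)\le f^*(\U),
\]
and our assumption forces equality throughout. Two monotone functions on the cube are uncorrelated only if they depend on disjoint sets of coordinates. So $\U$ depends on no coordinate on which $f$ or $f^*$ depends.

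If $0<f(\omega)<1$, then $f$ depends on every coordinate, which is impossible. Hence $f$ is the indicator of $\{y:y<\omega'\}$, where $\omega'$ is $\omega$ or its successor. It depends exactly on the first $j$ coordinates, where $j$ is the position of the last $1$ in $\omega'$. So $\U$ depends only on coordinates $j+1,\dots,10-j$. This forces $j\le4$, and hence $\omega_5=\dots=\omega_{10}$. By $(\dagger)$ only three cases remain:
\[
\omega=1000000000\ \ (j=1),\qquad\omega=1010000000\ \ (j=3),\qquad\omega=1001111111\ \ (j=3).
\]

Consider traces on coordinates $j+1,\dots,10-j$. In the first two cases, $\D(m)$ consists of one or two blocks of the form $(2s,s)$, together with sets whose trace is all zeros. In the third case the first block is $(2r,r)$. The blocks of depths $4,\dots,10$ consist of the members of $\ell*\binom{[2r-2]}{r-1}$ that miss at least one of the top seven points of $[2r-2]$. The deeper blocks contain all seven points, and $m_2<\binom{2r-2}{r-1}$. So the traces are those of $\binom{[2r]}r\cup\ell*\binom{[2r-2]}{r-1}$ with some all-one words removed.

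In each case the restricted trace measure arises from a $*$-invariant measure by adding mass at the all-zero word or removing mass at the all-one word. As $\U$ contains the all-one word but not the all-zero word, we get $\mu(\U)\le\mu^*(\U)$. This contradiction and \eqref{eq:trace} complete the proof of Theorem~\ref{thm:threshold}.

\section{Open problems}\label{sec:open}
For bad $k-1$ and $n$ below the threshold, Theorem~\ref{thm:error} confines $\sat(n,k)$ to an interval of length $O(k/\sqrt{\log k})$, but the exact value remains unknown. When $n=\ell$ is even, one family in the middle layer has to govern both halves of the lattice. This is reminiscent of the double-sided shadow problem studied by Bashov \cite{Bashov}.

\begin{problem}
Determine $\sat(n,k)$ for $k-1=\binom{2r-1}r+\binom{2r-2}{r-1}$ and $2r\le n\le4r-5$.
\end{problem}

We proved that the error term in Theorem~\ref{thm:error} is sharp using $n=\ell$. The error disappears at $n=2\ell-4$, and it would be interesting to know how it behaves in between.

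\begin{problem}
For given $\ell$ and $n$, what is the order of the largest value of $\sat(n,k)-L(n,k)$ over $w_{\ell-1}<k-1\le w_\ell$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Bashov} M. Bashov. Minimal families in terms of double-sided shadow in the Boolean cube layer. \emph{Electronic Notes in Discrete Mathematics}, 38:117--122, 2011.
\bibitem{BGJJ} P. Bastide, C. Groenland, H. Jacob and T. Johnston. Exact antichain saturation numbers via a generalisation of a result of Lehman-Ron. \emph{Combinatorial Theory}, 4, 2024. Our references are to arXiv:2207.07391.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.
\bibitem{DI} I. {\DJ}ankovi\'c and M.-R. Ivan. Saturation for small antichains. \emph{Electronic Journal of Combinatorics}, 30(1):P1.3, 2023.
\bibitem{DHL} D. Duffus, D. Howard and I. Leader. The width of downsets. \emph{European Journal of Combinatorics}, 79:46--59, 2019.
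\bibitem{FKK} M. Ferrara, B. Kay, L. Kramer, R. R. Martin, B. Reiniger, H. C. Smith and E. Sullivan. The saturation number of induced subposets of the Boolean lattice. \emph{Discrete Mathematics}, 340(10):2479--2487, 2017.
\bibitem{FG} Z. F\"uredi and J. R. Griggs. Families of finite sets with minimum shadows. \emph{Combinatorica}, 6:355--363, 1986.
\bibitem{GKLPPP} D. Gerbner, B. Keszegh, N. Lemons, C. Palmer, D. P\'alv\"olgyi and B. Patk\'os. Saturating Sperner families. \emph{Graphs and Combinatorics}, 29(5):1355--1364, 2013.
\bibitem{Harris} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.
\bibitem{LR} E. Lehman and D. Ron. On disjoint chains of subsets. \emph{Journal of Combinatorial Theory, Series A}, 94(2):399--404, 2001.
\bibitem{MSW} R. R. Martin, H. C. Smith and S. Walker. Improved bounds for induced poset saturation. \emph{Electronic Journal of Combinatorics}, 27(2):P2.31, 2020.
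\bibitem{Mors} M. M\"ors. A generalization of a theorem of Kruskal. \emph{Graphs and Combinatorics}, 1:167--183, 1985.
\bibitem{OW} R. O'Donnell and K. Wimmer. KKL, Kruskal--Katona, and monotone nets. \emph{SIAM Journal on Computing}, 42(6):2375--2399, 2013.
\end{thebibliography}
\end{document}
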